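\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nmin}{n_{\min}}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\mudiff}{\mu_{\mathrm{diff}}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dbtw}{d_{\mathrm{btw}}}
\newcommand{\Prob}{\mathrm{pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of Exact Cluster Recovery\\ by Classical Multidimensional Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
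\maketitle

\begin{abstract}
Classical multidimensional scaling turns pairwise distances into low dimensional coordinates. Little, Xie and Sun proved that, for $N$ samples from a sub-Gaussian mixture in $\R^d$, these coordinates separate all clusters once the signal-to-noise ratio exceeds a multiple of $d^{1/2}\log N+d/N$. This paper gives a short, self-contained proof, under the weaker requirement $\log N+d^{1/2}+d/N$. The proof subtracts two rows of the eigenvalue equation to bound the diameter of each cluster, and evaluates one quadratic form to separate the centroids. It uses no eigenvector perturbation theorem, no rotation and no eigengap. The same argument proves their two high dimensional theorems, with a better rate and without their assumption of nearly equal eigenvalues.
\end{abstract}

\section{Motivation and Background}

When only the distances between samples are observed, a common way to find clusters is to compute coordinates by classical multidimensional scaling (CMDS) and then to group nearby points. \citet{LXS}, referred to below as LXS, determined how much noise this procedure can tolerate. Their main result, Theorem 3, gives a condition on the signal-to-noise ratio under which every label is recovered with high probability. Their Theorems 4 and 5 relax this condition in very high dimensions.

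The proof in LXS compares the computed embedding with a noiseless one, entry by entry. It starts from the $\ell_\infty$ eigenvector perturbation theorem of \citet{FWZ}, which supplies an unknown rotation. That rotation need not commute with the matrix of eigenvalues, so the eigenvalues are sorted into groups and a second perturbation theorem is applied between the groups. The noise is estimated in two matrix norms. The high dimensional results need a further argument, built on the Davis--Kahan theorem and a Hanson--Wright inequality.

This paper shows that the comparison can be skipped. Exact recovery only asks that each embedded cluster be small and that different clusters be far apart, and both properties can be read directly from the matrix that CMDS diagonalizes. The only random quantity to estimate is the largest absolute row sum of the error in that matrix.

\subsection{Review of Classical Multidimensional Scaling}

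Let $A$ be a symmetric $N\times N$ matrix with eigenvalues $\alpha_1\ge\dots\ge\alpha_N$, where $\alpha_r\ge0$. A \emph{rank $r$ embedding} of $A$ is a matrix $U\diag(\alpha_1,\dots,\alpha_r)^{1/2}$, where the columns of $U$ are orthonormal eigenvectors for $\alpha_1,\dots,\alpha_r$. Ties may be broken in any way. The rows of this matrix are the embedded points.

Suppose the samples are the rows of $X\in\R^{N\times d}$. Let $D^{(2)}$ be their matrix of squared distances and let $J=I_N-11^\T/N$. CMDS returns a rank $r$ embedding of
\[
B=-\tfrac12JD^{(2)}J=JXX^\T J .
\]

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\norm{A}_\infty=\max_i\sum_j|A_{ij}|$. The latter is an operator norm, so it is submultiplicative and bounds the modulus of every eigenvalue. In particular, $\norm{A}\le\norm{A}_\infty$ for symmetric $A$. A hypothesis $\snr\gtrsim f$ means $\snr\ge Cf$ for a sufficiently large $C$ that depends only on the constant in Condition \ref{cond:balance}.

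Two textbook results are used. Weyl's inequality states that the $j$th largest eigenvalues of symmetric matrices $A$ and $A'$ differ by at most $\norm{A-A'}$. The volume bound for nets states that there is a set of at most $5^d$ unit vectors in $\R^d$ such that every unit vector is within distance $1/2$ of one of them \citep[Corollary 4.2.13]{Ver}.

\section{Model Formulation}

The model and the notion of recovery are those of LXS.

\subsection{A Probabilistic Model}

There are $k\ge2$ nonempty clusters, with sizes $n_a$ and distinct means $\mu_a\in\R^d$ satisfying $\sum_an_a\mu_a=0$. The samples are
\[
x_i=\mu_{\ell_i}+\epsilon_i,\qquad 1\le i\le N,
\]
where $\ell_i$ is a fixed label and the $\epsilon_i$ are independent with mean zero. Let $\sigma\in(0,\infty)$ be the largest of their sub-Gaussian norms, denoted $\sigma_{\max}$ in LXS. Thus
\begin{equation}\label{eq:subg}
E\exp\big(\ip{u}{\epsilon_i}^2/\sigma^2\big)\le2\qquad\text{for all $i$ and all $\norm{u}\le1$.}
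\end{equation}
The coordinates of $\epsilon_i$ may be dependent, and its law may vary with $i$. Write $X=M+H$, where $M$ has rows $\mu_{\ell_i}^\T$ and $H$ has rows $\epsilon_i^\T$, and note that $JM=M$. Put $\nmin=\min_an_a$, $\mumax=\max_a\norm{\mu_a}$, $\mudiff=\min_{a\ne b}\norm{\mu_a-\mu_b}$, and
\[
\snr=\frac{\mudiff^2}{\sigma^2},\qquad\gamma=\frac dN,\qquad\zeta=\frac N{\nmin},\qquad\xi=\frac{\mumax}{\mudiff}.
\]

\subsection{The CMDS Embedding}

Let $\lambda_1\ge\dots\ge\lambda_N=0$ be the eigenvalues of $MM^\T$, let $s$ be its rank, and set $\rho=\lambda_1/\lambda_r$. Let $\widetilde\lambda_1\ge\dots\ge\widetilde\lambda_N=0$ be the eigenvalues of $B$. The CMDS embedding is written $\widetilde V_r\widetilde\Lambda_r^{1/2}$, with $\widetilde\Lambda_r=\diag(\widetilde\lambda_1,\dots,\widetilde\lambda_r)$.

\subsection{Exact Cluster Recovery}

For a matrix $Y$ with rows $y_1^\T,\dots,y_N^\T$, define
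\[
\din(Y)=\max_{\ell_i=\ell_j}\norm{y_i-y_j},\qquad\dbtw(Y)=\min_{\ell_i\ne\ell_j}\norm{y_i-y_j}.
\]
We call $Y$ a \emph{perfect geometric representation} of the labels if $\dbtw(Y)>2\din(Y)$, a notion that LXS take from \citet{Vu}. In that case single linkage clustering, stopped at $k$ clusters, returns the true partition.

\section{Main Results}

The main result, Theorem \ref{thm:main}, combines a deterministic lemma with a probabilistic one. We work under two conditions.

\begin{condition}\label{cond:balance}
The quantities $\rho$, $\zeta$ and $\xi$ are bounded above by a constant.
\end{condition}

\begin{condition}\label{cond:eig}
The embedding dimension satisfies $1\le r\le s$ and $\lambda_{r+1}\le\nmin\mudiff^2/4$.
\end{condition}

Condition \ref{cond:balance} is part of Condition 1 of LXS. Their Condition 2 requires $r\le s$. If $r=s$, then $\lambda_{r+1}=0$ and our Condition \ref{cond:eig} holds. If $r<s$, their proof uses both of the bounds
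\begin{equation}\label{eq:two}
\lambda_{r+1}\le\frac{\lambda_r}{2\zeta(s-r)},\qquad\lambda_{r+1}\le\frac{\nmin\mudiff^2}{144(s-r)},
\end{equation}
and the second alone implies our Condition \ref{cond:eig}. Their printed condition joins the two right hand sides by a maximum. This must be a misprint for a minimum, since the theorem is false under the first bound alone; see Appendix \ref{app:example}.

The first lemma applies to any symmetric matrix whose rows are close to those of $MM^\T$.

\begin{lemma}\label{lem:det}
Assume Condition \ref{cond:eig}. Let $A$ be symmetric with eigenvalues $\alpha_1\ge\dots\ge\alpha_N$, and suppose that
\[
\theta:=\frac{\norm{A-MM^\T}_\infty}{\nmin\mudiff^2}\le\frac1{80\rho}.
\]
Then $\lambda_r/2\le\alpha_r\le\alpha_1\le2\lambda_1$, and every rank $r$ embedding $Y$ of $A$ satisfies
\[
\din(Y)\le8\rho\theta\,\mudiff\le\tfrac1{10}\mudiff,\qquad\dbtw(Y)\ge\tfrac3{10}\mudiff .
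\]
In particular, $Y$ is a perfect geometric representation of the labels.
\end{lemma}
\begin{proof}
See Appendix \ref{app:det}.
\end{proof}

The second lemma bounds the row sums for $A=B-\tau J$. The main theorem needs only $\tau=0$.

\begin{lemma}\label{lem:rand}
With probability at least $1-4/N$, we have $\max_i\norm{\epsilon_i}^2\le8\sigma^2(d+\log N)$ and, for every real $\tau$,
\[
\norm{B-\tau J-MM^\T}_\infty\le16N\sigma\mumax\sqrt{\log N}+16N\sigma^2\sqrt{d+\log N}+4\max_i\big|\norm{\epsilon_i}^2-\tau\big| .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:rand}.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that Conditions \ref{cond:balance} and \ref{cond:eig} hold and that
\[
\snr\gtrsim\log N+d^{1/2}+\gamma .
\]
Then $\widetilde V_r\widetilde\Lambda_r^{1/2}$ is a perfect geometric representation of the labels with probability at least $1-4/N$.
\end{theorem}
\begin{proof}
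See Appendix \ref{app:main}.
\end{proof}

Theorem 3 of LXS reaches this conclusion, with probability $1-O(N^{-1})$, when $\snr\gtrsim d^{1/2}\log N+\gamma$. Since $\log N+d^{1/2}\le3d^{1/2}\log N$ for $N\ge2$, Theorem \ref{thm:main} contains it. The three terms of our requirement dominate in turn: $\log N$ in low dimensions ($d\le\log^2N$), $d^{1/2}$ in moderate dimensions ($\log^2N\le d\le N^2$), and $\gamma$ in high dimensions ($d\ge N^2$).

The term $\gamma$ comes from the diagonal entries $\norm{\epsilon_i}^2$ of $HH^\T$. It disappears when these concentrate around a common value, as they do under Condition 3 of LXS.

\begin{condition}\label{cond:ccp}
All $\epsilon_i$ have the same covariance matrix $\Sigma$. For each convex $1$-Lipschitz function $\phi$ and each $t>0$, we have $\Prob\{|\phi(\epsilon_i)-E\phi(\epsilon_i)|>t\}\le2\exp(-t^2/\sigma^2)$.
\end{condition}

\begin{theorem}\label{thm:high}
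Suppose that Conditions \ref{cond:balance}--\ref{cond:ccp} hold and that
\[
\snr\gtrsim\log N+d^{1/2}.
\]
Then, with probability at least $1-6/N$, both $\widetilde V_r\widetilde\Lambda_r^{1/2}$ and the debiased embedding $\widetilde V_r\{\widetilde\Lambda_r-\tr(\Sigma)I_r\}^{1/2}$ are perfect geometric representations of the labels.
\end{theorem}
\begin{proof}
See Appendix \ref{app:high}.
\end{proof}

\begin{remark}
Theorem \ref{thm:high} contains Theorems 4 and 5 of LXS, which require $\snr\gtrsim N+d^{1/2}$. For the ordinary embedding they also assume that $\rho-1$ is at most a fraction of $\mudiff/\mumax$, and their simulations led them to suggest that, for $\rho\ne1$, the required $\snr$ eventually grows linearly in $d$. Theorem \ref{thm:high} shows that, under Condition \ref{cond:ccp}, a fixed $\rho$ affects only the constant in front of $d^{1/2}$.
\end{remark}

\section{Relationship with Existing Results for Exact Recovery}

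The closest perturbation result is that of \citet{CTP}, whose Theorem 4.2 improves on \citet{FWZ} and bounds row-wise eigenvector errors by the row sums of the perturbation. It can replace the first step in LXS when $r=s$. However, it rests on a Procrustes decomposition and $\sin\Theta$ bounds, and one must still pass from rotated eigenvectors to scaled ones. The device of bounding a row-wise maximum by a small multiple of itself appears in their work, and we use it too. We apply it to the cluster diameter, for which the signal cancels exactly and there is nothing to align.

Our separation of the centroids adapts an argument of \citet{Vu}, also used by \citet{MZ}, which tests a low rank approximation against the indicator vector of a cluster. Both papers concern block models, and the second bounds the within-cluster noise by a polynomial approximation of the spectral projector. The splitting of the error matrix in Lemma \ref{lem:rand} and the shift by $\tr(\Sigma)$ are taken from LXS. We reprove the estimate, replacing their sub-exponential bound on inner products by a direct use of \eqref{eq:subg}.

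For mixtures, \citet{MuZ} bound distances within and between clusters after uncentered principal component analysis, using the Davis--Kahan theorem and assuming independent bounded coordinates. In the present scaling their bound leads to a term $d/N^{1/2}$ in place of $\gamma$, so it does not give the theorem of LXS for large $d$. \citet{AFW}, for a Gram matrix with its diagonal removed, and \citet{ZZ}, for the uncentered data matrix, obtain exponential misclustering rates by leave-one-out analysis. For those procedures they reach smaller signal-to-noise ratios than Theorem \ref{thm:main} in moderate dimensions, by considerably longer arguments.

\section{Discussion}

The three recovery theorems of LXS follow from one estimate of row sums, because samples from the same cluster have identical rows in $MM^\T$. The entrywise perturbation bounds in their Theorems 1 and 2 are not needed, and we do not reprove them. We make no claim that the term $d^{1/2}$ is optimal when $N$ grows, since absolute row sums ignore the cancellation that leave-one-out methods exploit. On the other hand, Lemma \ref{lem:det} assumes neither randomness nor positive semidefiniteness, so it also applies to dissimilarities that are not Euclidean.

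\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\vspace{20pt}
\noindent{\bf\LARGE Appendix}

\section{Proofs for Main Theorems}

Set $K=1280\,\rho\zeta(\xi+2)$, which is bounded under Condition \ref{cond:balance}.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $S=\log N+d^{1/2}+\gamma$ and assume $\snr\ge K^2S$. Take $A=B$ and work on the event of Lemma \ref{lem:rand}, with $\tau=0$. We have $\sqrt{d+\log N}\le d^{1/2}+\log N$ and, since $N\ge2$, also $4\max_i\norm{\epsilon_i}^2\le16N\sigma^2(2\gamma+\log N)$. Hence
\begin{equation}\label{eq:rowsum}
\norm{A-MM^\T}_\infty\le16N\big(\sigma\mumax S^{1/2}+2\sigma^2S\big).
\end{equation}
Dividing by $\nmin\mudiff^2$ and using $S\le\snr$ gives
\begin{equation}\label{eq:theta}
\theta\le16\zeta(\xi+2)\Big(\frac S{\snr}\Big)^{1/2}=\frac K{80\rho}\Big(\frac S{\snr}\Big)^{1/2}.
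\end{equation}
Thus $\theta\le1/(80\rho)$, and Lemma \ref{lem:det} applies. \qed

\subsection{Proof of Theorem \ref{thm:high}}\label{app:high}

Now let $S=\log N+d^{1/2}$ and assume $\snr\ge4\rho K^2S$. Take $\tau=\tr(\Sigma)=E\norm{\epsilon_i}^2$ and $A=B-\tau J$.

Put $m_i=E\norm{\epsilon_i}$. From \eqref{eq:subg} and $1+x\le e^x$ we get $m_i^2\le\tau\le d\sigma^2$. Apply Condition \ref{cond:ccp} to $\phi=\norm{\cdot}$. Integrating the tail gives $0\le\tau-m_i^2\le2\sigma^2$, and a union bound gives $\max_i|\norm{\epsilon_i}-m_i|\le\sigma\sqrt{2\log N}$ with probability at least $1-2/N$. On that event,
\[
\max_i\big|\norm{\epsilon_i}^2-\tau\big|\le\sigma^2\big(2\sqrt{2d\log N}+2\log N+2\big)\le4N\sigma^2d^{1/2}.
\]
By Lemma \ref{lem:rand}, \eqref{eq:rowsum} and \eqref{eq:theta} therefore hold for the present $A$ and $S$ with probability at least $1-6/N$. They give $\theta\le1/(160\rho^{3/2})$, so Lemma \ref{lem:det} applies to $A$.

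Both $A$ and $B$ annihilate the vector $1$, and $A=B-\tau I_N$ on its orthogonal complement. Since $\alpha_r>0$, it follows that $\alpha_j=\widetilde\lambda_j-\tau$ for $j\le r$ and that $\widehat Y=\widetilde V_r(\widetilde\Lambda_r-\tau I_r)^{1/2}$ is a rank $r$ embedding of $A$. Lemma \ref{lem:det} now yields
\[
\dbtw(\widehat Y)\ge\tfrac3{10}\mudiff>\tfrac15\mudiff\ge4\rho^{1/2}\din(\widehat Y),
\]
which settles the debiased embedding. The ordinary embedding is obtained by multiplying column $j$ of $\widehat Y$ by $(1+\tau/\alpha_j)^{1/2}$. The ratio of any two of these factors is at most $(\alpha_1/\alpha_r)^{1/2}\le2\rho^{1/2}$. Hence $\dbtw/\din$ decreases by at most this factor, and remains greater than $2$. \qed

\section{Proof of the Embedding Lemma}\label{app:det}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Write $n=\nmin$, $\Delta=\mudiff$, $P=A-MM^\T$ and $\eta=\norm{P}_\infty=\theta n\Delta^2$. Then $\norm{P}\le\eta$, so $|\alpha_j-\lambda_j|\le\eta$ for all $j$ by Weyl's inequality.

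Let $w_a\in\R^N$ be the indicator vector of cluster $a$ divided by $n_a$, so that $M^\T w_a=\mu_a$ and $\norm{w_a}^2\le1/n$. For $a\ne b$, the vector $w=w_a-w_b$ satisfies
\begin{equation}\label{eq:w}
\norm{M^\T w}\ge\Delta,\qquad\norm{w}^2\le2/n .
\end{equation}
Hence $\lambda_1\ge n\Delta^2/2$ and $\eta\le2\theta\lambda_1=2\rho\theta\lambda_r\le\lambda_r/40$. This gives $\alpha_1\le2\lambda_1$ and $\alpha_r-2\eta\ge\lambda_r/2$.

The centroid of embedded cluster $a$ is $c_a=Y^\T w_a$. Since $\norm{Y}^2=\alpha_1$, we have $\norm{c_a}\le(2\lambda_1/n)^{1/2}$. By convexity, every point $y_m$ lies within $\din=\din(Y)$ of the centroid of its cluster.

\medskip\noindent\emph{Distances within clusters.}
Let $L=\diag(\alpha_1,\dots,\alpha_r)$. Row $i$ of the equation $YL=AY$ reads $Ly_i=\sum_mA_{im}y_m$. If $\ell_i=\ell_j$, then rows $i$ and $j$ of $MM^\T$ are equal, so
\[
L(y_i-y_j)=\sum_m(P_{im}-P_{jm})\,y_m .
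\]
Taking norms, for a pair that attains $\din$, gives
\[
\alpha_r\din\le2\eta\max_m\norm{y_m}\le2\eta\big\{\din+(2\lambda_1/n)^{1/2}\big\}.
\]
Move $2\eta\din$ to the left. Using $\alpha_r-2\eta\ge\lambda_1/(2\rho)$ and then $\lambda_1\ge n\Delta^2/2$, we obtain
\[
\din\le4\rho\eta\Big(\frac2{n\lambda_1}\Big)^{1/2}\le\frac{8\rho\eta}{n\Delta}=8\rho\theta\Delta\le\frac\Delta{10}.
\]

\noindent\emph{Distances between clusters.}
The eigenvalues of $A-YY^\T$ are $0$ and $\alpha_{r+1},\dots,\alpha_N$, and each is at most $\lambda_{r+1}+\eta$. By \eqref{eq:w} and Condition \ref{cond:eig},
\begin{align*}
\norm{c_a-c_b}^2=w^\T YY^\T w&=\norm{M^\T w}^2+w^\T Pw-w^\T(A-YY^\T)w\\
&\ge\Delta^2-\frac2n(\lambda_{r+1}+2\eta)\ \ge\ \Big(\frac12-4\theta\Big)\Delta^2\ \ge\ \frac{\Delta^2}4 .
\end{align*}
Therefore $\dbtw(Y)\ge\Delta/2-2\din\ge3\Delta/10$.
\end{proof}

\section{Proof of the Random Matrix Lemma}\label{app:rand}

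\begin{proof}[Proof of Lemma \ref{lem:rand}]
Since $JM=M$ and $J^2=J$,
\[
B-\tau J-MM^\T=JQJ,\qquad Q=MH^\T+HM^\T+HH^\T-\tau I_N .
\]
As $\norm{J}_\infty\le2$, we have $\norm{JQJ}_\infty\le4\norm{Q}_\infty$. We bound the three kinds of terms in $Q$. By \eqref{eq:subg} and Markov's inequality, $\Prob(|\ip{u}{\epsilon_i}|>\sigma t)\le2e^{-t^2}$ whenever $\norm{u}\le1$.

\medskip\noindent\emph{Cross terms.}
Take $u=\mu_a/\mumax$ and $t^2=4\log N$. There are at most $N^2$ pairs $(a,i)$. So, except with probability $2/N^2\le1/N$, every entry of $MH^\T$ has modulus at most $2\sigma\mumax\sqrt{\log N}$.

\medskip\noindent\emph{Diagonal of $HH^\T$.}
Let $u$ range over a $1/2$-net of the unit sphere with at most $5^d\le e^{2d}$ points, so that $\norm{\epsilon_i}\le2\max_u\ip{u}{\epsilon_i}$. Take $t^2=2(d+\log N)$. Except with probability $2Ne^{2d-t^2}=2/N$, we have $\norm{\epsilon_i}^2\le8\sigma^2(d+\log N)$ for all $i$.

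\medskip\noindent\emph{Off-diagonal part of $HH^\T$.}
Condition on $\epsilon_i$ and write $\epsilon_i=\norm{\epsilon_i}u$ with $\norm{u}=1$. By independence and \eqref{eq:subg}, the sum $Z_i=\sum_{j\ne i}\ip{u}{\epsilon_j}^2/\sigma^2$ satisfies $Ee^{Z_i}\le2^{N-1}$. Thus $\Prob(Z_i>2N)\le2^{N-1}e^{-2N}\le2^{-N-1}\le N^{-2}$. Except with probability $1/N$, the Cauchy--Schwarz inequality then gives, for all $i$,
\[
\sum_{j\ne i}|\ip{\epsilon_i}{\epsilon_j}|\le\sigma\norm{\epsilon_i}(NZ_i)^{1/2}\le\sqrt2\,N\sigma\norm{\epsilon_i}.
\]

Outside the three exceptional events, whose total probability is at most $4/N$,
\[
\norm{Q}_\infty\le4N\sigma\mumax\sqrt{\log N}+4N\sigma^2\sqrt{d+\log N}+\max_i\big|\norm{\epsilon_i}^2-\tau\big| .\qedhere
\]
\end{proof}

\section{An Example for the Eigenvalue Condition}\label{app:example}

Take three clusters of size $n$ in $\R^2$, with means $(2,0)$, $(-1,1/2)$ and $(-1,-1/2)$, and let $r=1$. Then $M^\T M=\diag(6n,n/2)$, $s=2$, $\rho=\mudiff=1$, $\xi=2$ and $k=\zeta=3$. The first bound in \eqref{eq:two} holds, since $n/2\le n$. Let the noise be $(\pm\delta,0)$ with equal probabilities in the first cluster and zero in the others, where $0<\delta\le1$.

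The first column of $JX$ is constant on the union of the last two clusters, so it is orthogonal to the second column. Its entries on the first cluster exceed that constant by at least $2$, so its squared norm is at least $2n$. The second column has squared norm $n/2$. The CMDS embedding is therefore the first column, up to sign, and $\dbtw=0$. Yet $\snr=(\log2)/\delta^2$ can be arbitrarily large. Hence the first bound in \eqref{eq:two} does not suffice for recovery. The example also shows that the constant $1/4$ in Condition \ref{cond:eig} cannot be raised to $1/2$.

\end{document}
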